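\documentclass[10pt]{amsart}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Length polyhedra and counting weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a closed orientable Riemannian surface of genus $g\geq 2$, and let $\phi$ be a homotopically non-trivial map of a finite weighted graph into $\Sigma$. We prove that the number of homotopy classes in the mapping class group orbit of $\phi$ that have a representative of weighted length at most $L$ is
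\[ cL^{6g-6}+O(L^{6g-6-\kappa}), \]
where $c>0$ is given by Thurston measures and $\kappa>0$ depends only on $g$. Aougab and Athreya found the leading term for triangulations of hyperbolic surfaces. Here the graph need not be embedded or connected, and it need not fill.

We prove the same estimate for the lengths of harmonic representatives. For typical weighted triangulations its leading constant is strictly smaller than $c$, contrary to a statement of Aougab and Athreya. The geometric tool behind these results describes the possible edge lengths in a homotopy class, up to a bounded error, by a polyhedron built from the lengths of finitely many closed curves.
\end{abstract}

\section{Introduction}

\paragraph*{\bf Counting geodesics} Let $\Sigma$ be a closed orientable surface of genus $g\geq2$ with mapping class group $\MCG(\Sigma)$, and put $D=6g-6$. For a hyperbolic metric, Mirzakhani \cite{M1,M2} proved that the number of closed geodesics of length at most $L$ in a given $\MCG(\Sigma)$-orbit is asymptotic to a multiple of $L^D$; see also Erlandsson--Souto \cite{ES}. Rafi--Souto \cite{RS} extended this to orbits of filling geodesic currents. Power saving error terms were obtained by Eskin--Mirzakhani--Mohammadi \cite{EMM} for simple curves and by Arana-Herrera \cite{AH3} for filling curves.

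\paragraph*{\bf Counting triangulations} Aougab--Athreya \cite{AA} took up the corresponding problem for graphs. Their main theorem gives the asymptotic number of mapping classes that send a weighted triangulation of a hyperbolic surface to one of weighted length at most $L$. Their argument uses the embeddedness of harmonic triangulations and gives no error term. They suggest that the result should extend to filling graphs. We prove it for all graphs and all Riemannian metrics, with a power saving.

\paragraph*{\bf Counting graphs} From now on $\Sigma$ carries an arbitrary Riemannian metric. A \emph{marked weighted graph} $(\Gamma,[\phi])$ consists of a finite graph $\Gamma=(V,E)$, weights $w:E\to\R_{>0}$, and a homotopy class of maps $\phi:\Gamma\to\Sigma$. We allow loops, multiple edges and several components. We assume only that some closed path in $\Gamma$ has homotopically non-trivial image. For a measured lamination $\lambda\in\ML(\Sigma)$, set
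\[ \ell_\Sigma(\Gamma,[\phi])=\inf_{\psi\simeq\phi}\sum_{e\in E}w(e)\,\ell_\Sigma(\psi(e)),\qquad
i_\lambda(\Gamma,[\phi])=\inf_{\psi\simeq\phi}\sum_{e\in E}w(e)\,\lambda(\psi(e)), \]
where $\lambda(\psi(e))$ is the total transverse measure along the path $\psi(e)$.

The stabilizer $H\subset \MCG(\Sigma)$ of $[\phi]$ may be infinite, so we count points of the orbit rather than mapping classes. For an $H$-invariant set $U\subset\ML(\Sigma)$, let $\vol_H(U)$ be the Thurston measure of $U/H$, as defined in Section \ref{prelim}. When $H$ is finite it equals $\mu_{Th}(U)/|H|$.

\begin{Theorem}\label{main}
There is $\kappa=\kappa(g)>0$ such that, for every Riemannian metric on $\Sigma$ and every marked weighted graph $(\Gamma,[\phi])$,
\[ \#\{[\psi]\in\MCG(\Sigma)\cdot[\phi]:\ \ell_\Sigma(\Gamma,[\psi])\le L\}
=\frac{n_{(\Gamma,[\phi])}\, m_\Sigma}{\mathbf m}\,L^{6g-6}+O(L^{6g-6-\kappa}) \]
for $L\geq1$. Here
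\[ n_{(\Gamma,[\phi])}=\vol_H\{\lambda: i_\lambda(\Gamma,[\phi])\le1\}\in(0,\infty),\qquad m_\Sigma=\mu_{Th}\{\lambda:\ell_\Sigma(\lambda)\le1\}, \]
and $\mathbf m$ depends only on $g$. The same holds if the weighted sum in the definitions of $\ell_\Sigma$ and $i_\lambda$ is replaced by any norm on $\R^E$ that is monotone on $\R^E_{\geq0}$.
\end{Theorem}

For a triangulation $H$ is finite, and multiplying by $|H|$ gives \cite[Theorem 1.1]{AA} with an error term. A weighted $l^2$-norm counts by the square root of the energy. A weighted $l^\infty$-norm counts by the best Lipschitz constant of a map from a metric graph. When $\Gamma$ is a circle, the theorem counts closed curves of an arbitrary type.

\paragraph*{\bf Normalizations} We normalize $\mu_{Th}$ and $\mathbf m$ as in \cite{RS,AA}, where $\mathbf m$ is the Weil--Petersson integral of $m_\Sigma$ over the moduli space of hyperbolic metrics. All we use is the following case of the main theorem of \cite{RS}: for a hyperbolic metric and a filling closed curve $\beta$,
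\begin{equation}\label{RS}
\#\{f\in\MCG(\Sigma):\ell_\Sigma(f\beta)\le L\}\sim \frac{\mu_{Th}\{\lambda:i(\lambda,\beta)\le1\}\, m_\Sigma}{\mathbf m}\,L^D .
\end{equation}

\paragraph*{\bf The length polyhedron} Let $\mathcal C$ be the finite set of closed edge paths in $\Gamma$ that traverse no oriented edge twice. For $x\in\R^E$ and a path $c$, let $x(c)$ be the sum of $x_e$ along $c$, with multiplicity. For $y\in\R_{\ge0}^{\mathcal C}$, define
\[ P(y)=\{x\in\R_{\geq0}^E:\ x(c)\geq y_c\text{ for all }c\in\mathcal C\}. \]

\begin{Theorem}\label{polyhedron}
Let $y_c$ be the least length of a curve homotopic to $\phi(c)$. The vector of edge lengths of every map homotopic to $\phi$ lies in $P(y)$. Conversely, for every $x\in P(y)$ there is $\psi\simeq\phi$ with $\ell_\Sigma(\psi(e))\le x_e+K$ for all $e\in E$, where $K$ depends only on $\Sigma$ and $|E|$.
\end{Theorem}

Since $K$ does not depend on $\phi$, this converts counting problems for graphs into counting problems for finite families of curves.

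\paragraph*{\bf Harmonic maps} A \emph{harmonic representative} of $[\phi]$ is a minimizer of the energy $\sum_e w(e)\int_0^1\|\psi_e'(t)\|^2dt$; see \cite{KT}. Write $\ell^h_\Sigma(\Gamma,[\phi])$ for its weighted length. If there are several minimizers, choose any one. Let $x^h(y)$ be the point of $P(y)$ that minimizes $\sum_e w(e)x_e^2$, and put
\[ W^h(y)=\sum_e w(e)\,x^h_e(y),\qquad y(\lambda)=\big(i(\lambda,\phi(c))\big)_{c\in\mathcal C}. \]

\begin{Theorem}\label{harmonic}
In the setting of Theorem \ref{main},
\[ \#\{[\psi]\in\MCG(\Sigma)\cdot[\phi]:\ \ell^h_\Sigma(\Gamma,[\psi])\le L\}
=\frac{n^h_{(\Gamma,[\phi])}\, m_\Sigma}{\mathbf m}\,L^{6g-6}+O(L^{6g-6-\kappa}), \]
where $n^h_{(\Gamma,[\phi])}=\vol_H\{\lambda:W^h(y(\lambda))\le1\}\in(0,\infty)$.
\end{Theorem}

\paragraph*{\bf Harmonic maps and length minimizers} We abbreviate the two constants to $n$ and $n^h$. Clearly $n^h\le n$. Theorem 1.2 of \cite{AA} asserts that the two counts have the same leading term for every weighted triangulation. This is not so.

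\begin{Theorem}\label{strict}
Suppose that $\phi$ embeds a simple graph $\Gamma$ as the $1$-skeleton of a triangulation of $\Sigma$ with at least $2g-1$ vertices. Then $n^h<n$ for all weights outside the zero set of a non-zero polynomial. In every genus there are also triangulations with $n^h<n$ for the weights $w\equiv1$.
\end{Theorem}

Corollary 1.3 of \cite{AA} states that, for every $\epsilon>0$, asymptotically all points of the orbit satisfy $\ell^h_\Sigma\le(1+\epsilon)\ell_\Sigma$. This would imply $(1+\epsilon)^Dn^h\geq n$, so it also fails in these examples. Our proofs use no results from \cite{AA}.

\paragraph*{\bf What is not proved} The exponent $\kappa$ comes from exponential mixing of the Teichm\"uller flow. It is not explicit, and we do not claim that it is optimal. We do not know whether $n^h<n$ for every weighted triangulation.

\subsection{Connections to other work}
For maps between metric graphs, the exact version of Theorem \ref{polyhedron} is White's theorem that the best Lipschitz constant is detected by finitely many loops; see Francaviglia--Martino \cite{FrM}. Our proof is a coarse form of their search for a legal loop. D.~Thurston \cite{Th} developed the duality between curves and energies of graph maps much further. Breuillard--Fujiwara \cite{BF} proved a related estimate for the joint displacement of finitely many isometries of a hyperbolic space.

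Our dynamical input is due to Arana-Herrera \cite{AH1,AH2}, and Section \ref{equi} follows his tracking method \cite{AH3}. Passing to a fundamental domain for the stabilizer of a non-filling curve is an idea used in \cite{M2,ES}. We need a domain described by finitely many intersection numbers, and we build it from the cut locus construction of Bowditch--Epstein \cite{BE}. For other counts of variational objects, see Erlandsson--Souto \cite{ES2} on critical trivalent graphs and Lowe--Marques--Neves \cite{LMN} on minimal Lagrangian surfaces.

\subsection{Outline}
Section \ref{prelim} states the results we quote. Section \ref{poly} proves Theorem \ref{polyhedron}, and Section \ref{compare} proves Theorem \ref{strict}. Section \ref{equi} attaches a lamination to each mapping class and shows that these laminations equidistribute. Section \ref{domain} constructs the fundamental domain. Section \ref{count} proves Theorems \ref{main} and \ref{harmonic}.

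\section{Preliminaries}\label{prelim}

We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ when both $A\lesssim B$ and $B\lesssim A$. Implied constants may depend on the metrics, graphs and curves that have been fixed. They never depend on the mapping class $f$ or on $L$.

\subsection{Currents and laminations}
Fix an auxiliary hyperbolic metric $X$ on $\Sigma$, with Liouville current $\mathcal L_X$ \cite{Bon}. There is a geodesic current $\mathcal L_\Sigma$ such that $i(\mathcal L_\Sigma,c)$ is the least length $\ell_\Sigma(c)$ in the homotopy class of $c$, for every closed curve $c$. This is due to Bonahon \cite{Bon} for hyperbolic metrics, to Otal \cite{Otal} and Croke--Fathi--Feldman \cite{CFF} in non-positive curvature, and to Mart\'inez-Granado--Thurston \cite[Corollary B]{MT} in general. In particular $\ell_\Sigma(c)$ is the stable translation length of $c$ on $\tilde\Sigma$. We put $\ell_\Sigma(\lambda)=i(\mathcal L_\Sigma,\lambda)$.

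We identify measured laminations with measured foliations, and we set $\|\lambda\|=\sqrt{\Ext_X(\lambda)}$. Then $\|\lambda\|\asymp\ell_X(\lambda)\asymp\ell_\Sigma(\lambda)$. Fix Dehn--Thurston coordinates on $\ML(\Sigma)$ and use the resulting Euclidean metric. In these coordinates $\mu_{Th}$ is a multiple of Lebesgue measure, and intersection with a simple closed curve is piecewise linear, with finitely many pieces \cite{PH}. The function $\|\cdot\|$ is Lipschitz, and so is $i(\nu,\cdot)$ for every current $\nu$ \cite[\S4]{AH3}.

Each $\lambda$ has a dual $\R$-tree $T_\lambda$, on which $c\in\pi_1(\Sigma)$ has translation length $i(\lambda,c)$. Almost every $\lambda$ is minimal, with ideal triangles as its complementary regions. We call such laminations \emph{generic}.

\paragraph*{\bf Covolumes} Let $H\subset\MCG(\Sigma)$ be a subgroup, and let $\chi\geq0$ be a Borel function with $\sum_{h\in H}\chi(h\lambda)=1$ almost everywhere. For $H$-invariant $U$, define $\vol_H(U)=\int_U\chi\,d\mu_{Th}$. By unfolding, this does not depend on $\chi$. If $H_0\subset H$ has finite index, then $\vol_{H_0}(U)=[H:H_0]\vol_H(U)$. Section \ref{domain} provides such a function $\chi$ for the groups we need.

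\subsection{Effective dynamics of the mapping class group}
Let $S=\{\lambda:\|\lambda\|=1\}$, with the measure $\sigma(I)=\mu_{Th}((0,1]\cdot I)$. Radial projection identifies $S$ with the unit sphere of the coordinates by a bi-Lipschitz map. So for $0<\epsilon<1$ we can partition $S$ into $O(\epsilon^{1-D})$ coordinate cubes of diameter at most $\epsilon$.

We ignore the finitely many mapping classes that fix the point $X$ of Teichm\"uller space. For any other $f$, let $r_f$ be the Teichm\"uller distance from $X$ to $fX$. Let $\lambda_f^+\in S$ be the vertical foliation of the unit area quadratic differential on $X$ that generates the geodesic to $fX$, and put $\lambda^-_f=\lambda^+_{f^{-1}}$. The next two theorems of Arana-Herrera hold with constants $\mathbf b>0$ and $0<\kappa_0<1$ that depend only on $g$.

\begin{Theorem}[Bisector count, {\cite[\S10]{AH1}}; see also {\cite[\S3]{AH3}}]\label{bisector}
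Uniformly over coordinate cubes $I,J\subset S$ and $t>0$,
\[ \#\{f: r_f\le t,\ \lambda_f^+\in I,\ \lambda_f^-\in J\}=\mathbf b^{-1}\sigma(I)\sigma(J)e^{Dt}+O(e^{(D-\kappa_0)t}). \]
\end{Theorem}

Call a set of mapping classes \emph{sparse} if it has $O(e^{(D-\kappa_0)t})$ elements with $r_f\le t$.

\begin{Theorem}[Tracking, {\cite[Theorem 1.1]{AH2}}]\label{tracking}
For every closed curve $c$ there is a sparse set such that, for all $f$ outside it and every current $\nu$,
\[ i(\nu,fc)=e^{r_f}\,i(\nu,\lambda_f^+)\,i(\lambda_f^-,c)+O_{\nu,c}(e^{(1-\kappa_0)r_f}). \]
\end{Theorem}

In \cite{AH2}, the last factor of the main term appears as the intersection of $fc$ with the horizontal foliation at the far end of the geodesic. That foliation is $f\lambda_f^-$.

\section{The length polyhedron}\label{poly}

In this section $\mathcal C$ may be any finite set of closed edge paths that includes all those traversing no oriented edge twice.

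\paragraph*{\bf Placements} Let $Z$ be a geodesic metric space with Gromov product $(a|b)_o$. We assume that $Z$ is $\delta$-hyperbolic for some $\delta>0$, in the sense that
\begin{equation}\label{hyp}
(a|c)_o\geq\min\{(a|b)_o,(b|c)_o\}-\delta .
\end{equation}
Equivalently, $d(a,c)+d(b,o)\le\max\{d(a,b)+d(c,o),\ d(b,c)+d(a,o)\}+2\delta$.

Label each oriented edge $e$ of $\Gamma$ by an isometry $\rho_e$ of $Z$, with $\rho_{\bar e}=\rho_e^{-1}$. A \emph{placement} is a point $z\in Z^V$. For an edge $e$ from $v$ to $v'$, put $p_e=\rho_ez_{v'}$ and $d_e=d(z_v,p_e)=d_{\bar e}$. For a closed path $c$, let $y_c$ be the stable translation length of the product of the labels along $c$.

\begin{Theorem}\label{coarse}
The vector $(d_e)$ of every placement lies in $P(y)$. Conversely, for every $x\in P(y)$ there is a placement with $d_e\le x_e+K\delta$ for all $e$, where $K$ depends only on $|E|$.
\end{Theorem}

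\begin{proof}
The first statement is the triangle inequality. For the second, rescale so that $\delta=1$. Put
\[ m_e=\exp(d_e-x_e),\qquad \Psi(z)=\sum_{e\in E}m_e,\qquad \theta=3|E|\exp(8), \]
and choose a placement with $\Psi(z)<\inf\Psi+1$.

\medskip\noindent\textbf{Claim.} \emph{If $e$ starts at $v$ and $m_e\geq\theta\exp(11)$, then some oriented edge $e'$ starting at $v$ satisfies $m_{e'}\geq m_e/\theta$ and $(p_e|p_{e'})_{z_v}<4$.}

\medskip
Suppose not. Call an edge $e'$ \emph{heavy} if $m_{e'}\geq m_e/\theta$. Since $x\geq0$, heavy edges have $d_{e'}\geq11$. Move $z_v$ to the point $z'$ at distance $4$ along a geodesic towards $p_e$. For a heavy edge $e'$ starting at $v$, inequality \eqref{hyp} gives $(z'|p_{e'})_{z_v}\geq3$. Hence
\[ d(z',p_{e'})\le d_{e'}-2 . \]
If $e'$ is not a loop, this bounds its new length. If it is a loop with label $\rho$, the inequality applies to both of its orientations. The second form of \eqref{hyp} then gives
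\[ d(z',\rho z')+d_{e'}\le\max\{8,\ 2d_{e'}-4\}+2=2d_{e'}-2 . \]
So every heavy edge at $v$, including $e$, gets shorter by at least $2$. The other edges at $v$ get longer by at most $8$. Therefore $\Psi$ decreases by at least $(1-\exp(-2))m_e-m_e/3>1$. This contradicts the choice of $z$ and proves the claim.

\medskip
Put $K=11+2|E|\log\theta$, and suppose that $d_{e_1}>x_{e_1}+K$ for some $e_1$. Apply the claim to $\bar e_1$ to find $e_2$, then to $\bar e_2$ to find $e_3$, and so on. We obtain a path $e_1,\dots,e_{2|E|+1}$ whose edges all satisfy $d_{e_j}\geq x_{e_j}+11$ and whose turns all have Gromov product less than $4$. Some oriented edge repeats. A closest pair $e_i=e_k$ gives a closed path $c=e_i\cdots e_{k-1}\in\mathcal C$ with these properties at every turn, including the closing one.

Lifting the powers of $c$ gives points $q_0,q_1,\dots$ of $Z$ with $d(q_{j-1},q_j)\geq11$ and $(q_{j-1}|q_{j+1})_{q_j}<4$. We show by induction that $(q_0|q_{j+1})_{q_j}\le5$. This is clear for $j=1$. For $j>1$, the inductive hypothesis gives
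\[ (q_0|q_{j-1})_{q_j}=d(q_{j-1},q_j)-(q_0|q_j)_{q_{j-1}}\geq6 , \]
and the bound follows from \eqref{hyp}. Thus $d(q_0,q_{j+1})\geq d(q_0,q_j)+d(q_j,q_{j+1})-10$ for all $j$. It follows that
\[ y_c\geq\sum_{j=i}^{k-1}(d_{e_j}-10)>x(c), \]
which contradicts $x\in P(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polyhedron}]
Take $Z=\tilde\Sigma$, which is a hyperbolic geodesic space. Lifting the vertices and edges of $\phi$ gives labels in $\pi_1(\Sigma)$. Each placement defines a piecewise geodesic map homotopic to $\phi$, with edge lengths $d_e$. Conversely, straightening the edges of any map homotopic to $\phi$ gives a placement and increases no length. Now apply Theorem \ref{coarse}.
\end{proof}

\paragraph*{\bf Gauges} The functions of $y$ that arise from $P(y)$ belong to the following class. We write $|y|$ for the supremum norm.

\begin{Def}
A \emph{gauge} is a function $\Phi$ on an orthant $\R_{\geq0}^N$ that is homogeneous of degree one, satisfies $\Phi(y)\asymp|y|$, and satisfies $|\Phi(y)-\Phi(y')|\lesssim|y-y'|^{1/2}$ on bounded sets.
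\end{Def}

Let $W(y)$ be the minimum over $P(y)$ of $\sum_e w(e)x_e$, or of any other fixed monotone norm.

\begin{Prop}\label{gauge}
The functions $W$ and $W^h$ are gauges. For $y=(\ell_\Sigma(\phi(c)))_{c\in\mathcal C}$ we have, uniformly in $\phi$,
\[ \ell_\Sigma(\Gamma,[\phi])=W(y)+O(1),\qquad \ell^h_\Sigma(\Gamma,[\phi])=W^h(y)+O(1+|y|^{1/2}). \]
For generic $\lambda$, the polyhedron $P(y(\lambda))$ does not depend on the choice of $\mathcal C$, and $i_\lambda(\Gamma,[\phi])=W(y(\lambda))$.
\end{Prop}

\begin{proof}
Let $\mathbf 1=(1,\dots,1)$ and $\|x\|_w^2=\sum_e w(e)x_e^2$. Homogeneity is clear. We have $|y|\mathbf 1\in P(y)$, and $|x|\gtrsim|y|$ on $P(y)$. Hence $W(y)\asymp W^h(y)\asymp|y|$. Moreover
\begin{equation}\label{shift}
P(y')+|y-y'|\mathbf 1\subset P(y),
\end{equation}
so $W(y)$ and $\|x^h(y)\|_w$ are Lipschitz functions of $y$.

The point $x^h=x^h(y)$ is the nearest point to $0$ in the convex set $P(y)$. So if $x\in P(y)$ and $\|x\|_w\le\|x^h\|_w+t$, then
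\begin{equation}\label{proj}
\|x-x^h\|_w^2\le\|x\|_w^2-\|x^h\|_w^2\le t\,(2\|x^h\|_w+t).
\end{equation}
By \eqref{shift} this applies to $x=x^h(y')+|y-y'|\mathbf 1$ with $t\lesssim|y-y'|$. This gives the H\"older bound for $W^h$.

The estimate for $\ell_\Sigma$ is immediate from Theorem \ref{coarse}. The edge lengths of a harmonic representative minimize $\|\cdot\|_w$ among placements. By Theorem \ref{coarse} they satisfy the hypothesis of \eqref{proj} with $t=O(1)$, which gives the estimate for $\ell^h_\Sigma$.

Finally, $T_\lambda$ is $\delta$-hyperbolic for every $\delta>0$. By Theorem \ref{coarse}, $P(y(\lambda))$ is therefore the closure of the set of vectors that dominate the edge lengths of some placement in $T_\lambda$. For generic $\lambda$, the tree $T_\lambda$ is a quotient of $\tilde X$, and its metric is the least transverse measure of a path between two points. This proves the last statement.
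\end{proof}

\section{Harmonic maps and length minimizers}\label{compare}

In this section $\Gamma$ is a simple graph that triangulates $\Sigma$, and $W$ is defined by the weighted sum. A \emph{harmonic form} is a closed real $1$-cochain $\omega$ such that, at each vertex $v$, the sum of $w(e)\omega(e)$ over the edges starting at $v$ is zero. If $\omega$ vanishes on no edge, let $s_v$ be the number of changes of sign of $\omega$ on these edges, in their cyclic order. Then $s_v\geq2$.

\begin{lemma}\label{criterion}
Let $\omega$ be a harmonic form with integer periods that vanishes on no edge. Suppose that some vertex $v$ satisfies
\[ s_v=2\qquad\text{and}\qquad\sum_{e\text{ from }v}w(e)\operatorname{sgn}\omega(e)\neq0 . \]
Then $n^h<n$.
\end{lemma}

\begin{proof}
Integrate $\omega$ to a map $u:\Sigma\to\R/\Z$ that is affine on each triangle. The level sets that miss the vertices are disjoint unions of simple closed curves, and they fall into finitely many parallel families. After discarding inessential curves, $\lambda=\int u^{-1}(s)\,ds$ is a weighted multicurve. Let $|\omega|\in\R^E$ be the vector of absolute values of $\omega$. Every closed path $c$ satisfies
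\[ \Big|\int_c\omega\Big|\le i(\lambda,c)\le|\omega|(c). \]
In particular $|\omega|\in P(y(\lambda))$.

\paragraph*{\it The vector $|\omega|$ minimizes energy} Orient the edges so that $\omega>0$. Then $w\omega$ is a circulation, so it is a positive combination $\sum a_jc_j$ of directed embedded cycles. For $x\in P(y(\lambda))$,
\[ \sum_e w(e)\,|\omega(e)|\,x_e=\sum_ja_jx(c_j)\geq\sum_ja_j\int_{c_j}\omega=\sum_ew(e)\,\omega(e)^2 . \]
By the Cauchy--Schwarz inequality, $x^h(y(\lambda))=|\omega|$.

\paragraph*{\it The vector $|\omega|$ does not minimize length} Add a number $t$ to $u(v)$, where $|t|<\min_e|\omega(e)|$, and call the resulting map and form $u_t$ and $\omega_t$. Lift $u$ and $u_t$ to real functions on the star of $v$, and consider a level that misses the vertices. If it does not lie between $u(v)$ and $u(v)+t$, the two level sets cross the same edges. If it does, then each level set is a single arc because $s_v=2$, and the two arcs have the same endpoints. Hence corresponding level sets of $u$ and $u_t$ in $\Sigma$ are isotopic, and $u_t$ defines the same $\lambda$. So $|\omega_t|\in P(y(\lambda))$. But
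\[ \sum_ew(e)|\omega_t(e)|=\sum_ew(e)|\omega(e)|-t\sum_{e\text{ from }v}w(e)\operatorname{sgn}\omega(e). \]
Choosing the sign of $t$ suitably, we get $W(y(\lambda))<W^h(y(\lambda))$.

Both sides are continuous and homogeneous functions on $\ML(\Sigma)$, and $W\le W^h$ everywhere. So their unit sublevel sets are nested, and the difference contains a non-empty open set. Such a set has positive Thurston measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
Fix a non-zero integral cohomology class. For each $w$ it has a unique harmonic representative $\omega_w$, which is a rational function of $w$. We show that $\omega_w(e)$ is not identically zero for any edge $e$. Since $\Gamma$ is connected, it suffices to deduce this for $e=vv'$ from the same statement for another edge $e'=vv''$.

Choose $w$ with $\omega_w(e')\neq0$, and differentiate the defining equations with respect to $w(e')$. The derivative of $\omega_w$ is the coboundary of a non-constant function $F$ on $V$ that is harmonic away from $v$ and $v''$. By the maximum principle, $F$ attains its maximum at one of these two vertices and its minimum at the other. The graph $\Gamma\setminus\{v\}$ is connected, so the maximum principle also gives $F(v')\neq F(v)$. Hence $\omega_w(e)\not\equiv0$.

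It follows that, outside the zero set of a non-zero polynomial in $w$, the form $\omega_w$ vanishes on no edge and no signed sum of the weights at a vertex is zero. We now use the usual index count for discrete forms \cite{GGT}. Each triangle has exactly one corner at which the sign changes, so Euler's formula gives
\[ \sum_{v\in V}(s_v/2-1)=2g-2 . \]
If $|V|\geq2g-1$, then some vertex has $s_v=2$, and Lemma \ref{criterion} applies.

For the second statement, take a fine equilateral triangulation of the hexagonal torus. Let $\Sigma$ be a double cover branched over $2g-2$ pairwise non-adjacent vertices. Pull back the triangulation, subdivide each triangle into three at its barycenter, and set $w\equiv1$. Choose a constant $1$-form on the torus that has integer periods and is non-zero in the direction of every edge. Its pullback is harmonic, because the edge vectors at each vertex sum to zero by rotational symmetry. At a barycenter two edges have one sign and the third has the other. So Lemma \ref{criterion} applies again.
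\end{proof}

\section{Equidistribution of mapping classes}\label{equi}

To a mapping class $f$ we attach the lamination
\[ \lambda_f=e^{r_f}\,\ell_\Sigma(\lambda_f^+)\,\lambda_f^- . \]
Note that $\|\lambda_f\|\asymp e^{r_f}$. Given finitely many closed curves $c$, apply Theorem \ref{tracking} to $\mathcal L_\Sigma$ and to $\mathcal L_X$. Outside a sparse set we get
\begin{equation}\label{track}
\ell_\Sigma(fc)=i(\lambda_f,c)+O(e^{(1-\kappa_0)r_f}),\qquad
\ell_X(fc)=\vartheta_f\, i(\lambda_f,c)+O(e^{(1-\kappa_0)r_f}),
\end{equation}
where $\vartheta_f=\ell_X(\lambda_f^+)/\ell_\Sigma(\lambda_f^+)\asymp1$.

For $U\subset\ML(\Sigma)$, let $U^{+\epsilon}$ be the closed $\epsilon$-neighborhood of $U$. Let $U^{-\epsilon}$ be the set of points whose closed $\epsilon$-ball lies in $U$.

\begin{Prop}\label{equidist}
Let $U$ be a Borel subset of $\{\|\lambda\|\le M\}$. For $0<\epsilon<1$ and $L\geq1$,
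\[ \frac{m_\Sigma}{\mathbf b}\mu_{Th}(U^{-\epsilon})L^D-C\epsilon^{-2D}L^{D-\kappa_0}
\le\#\{f:\lambda_f\in L\cdot U\}\le
\frac{m_\Sigma}{\mathbf b}\mu_{Th}(U^{+\epsilon})L^D+C\epsilon^{-2D}L^{D-\kappa_0}, \]
where $C$ depends on $M$ but not on $U$ or $\epsilon$.
\end{Prop}

\begin{proof}
Give $S\times S\times\R_{>0}$ the measure $\varpi=\sigma\times\sigma\times d(t^D)$, and define $\Theta(\zeta,\zeta',t)=t\,\ell_\Sigma(\zeta)\,\zeta'$. Then
\[ \lambda_f/L=\Theta(\lambda_f^+,\lambda_f^-,e^{r_f}/L). \]
In polar coordinates $\mu_{Th}=\sigma\times d(t^D)$, so
\[ \Theta_*\varpi=\Big(\int_S\ell_\Sigma(\zeta)^{-D}d\sigma(\zeta)\Big)\mu_{Th}=m_\Sigma\,\mu_{Th}. \]

The preimage of $U$ lies in $S\times S\times(0,M']$, where $M'=M/\min_S\ell_\Sigma$. On this set $\Theta$ is Lipschitz. Partition it into $O(\epsilon^{-2D})$ boxes $I\times J\times(t,t']$ whose images have diameter at most $\epsilon$. By Theorem \ref{bisector}, each box $B$ contains
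\[ \mathbf b^{-1}\varpi(B)L^D+O(L^{D-\kappa_0}) \]
of the triples $(\lambda_f^+,\lambda_f^-,e^{r_f}/L)$. For the upper bound, sum over the boxes whose image meets $U$; these map into $U^{+\epsilon}$. For the lower bound, sum over the boxes whose image lies in $U$; these cover $\Theta^{-1}(U^{-\epsilon})$.
\end{proof}

\section{A fundamental domain for the stabilizer}\label{domain}

Fix a finite non-empty family $\beta$ of essential closed curves. Let $R$ be the subsurface they fill: a regular neighborhood of the union of their $X$-geodesics, together with its complementary discs. Let $\gamma_1,\dots,\gamma_k$ be the distinct isotopy classes of components of $\partial R$. Cut $\Sigma$ along these curves, and let $Q$ be the disjoint union of the pieces that correspond to components of $\Sigma\setminus R$.

Let $H_0$ be the group of mapping classes that can be represented by the identity on $R$. We use two standard facts; see \cite[Chapters 2 and 3]{FM}.
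\begin{itemize}
\item $H_0$ has finite index in the group $H_\beta$ of mapping classes that fix each curve of $\beta$.
\item The Dehn twists $T_i$ about the $\gamma_i$ generate a subgroup $\Lambda\cong\Z^k$ of $H_0$, and $H_0/\Lambda$ is the pure mapping class group of the interior of $Q$.
\end{itemize}
If $\beta$ fills $\Sigma$, then $H_0$ is trivial and all the conditions introduced below are empty.

Put $\nu_f=f^{-1}\mathcal L_X$ and $\ell_f(c)=i(\nu_f,c)=\ell_X(fc)$. Thus $\ell_f$ is the length function of the hyperbolic metric $f^{-1}X$. Its systole and diameter do not depend on $f$. For an essential arc $a$ in $Q$, let $\ell_f(a)$ be the length of its orthogeodesic representative in this metric.

\subsection{Arcs}
A \emph{hexagon decomposition} is a maximal collection of disjoint, pairwise non-isotopic, essential simple arcs in $Q$. If $Q$ is empty there is exactly one, the empty collection. There are finitely many $H_0$-orbits of hexagon decompositions, and we fix a set $\mathcal A$ of representatives. The stabilizer of $A\in\mathcal A$ in $H_0$ contains $\Lambda$ with finite index, which we denote by $n_A$.

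We call a hexagon decomposition \emph{short} for $f$ if all its arcs satisfy $\ell_f(a)\le1/2$. We call it \emph{bounded} for $f$ if they all satisfy $\ell_f(a)\le2\diam X$. Short implies bounded, since $\diam X>1$.

\begin{lemma}\label{exist}
For each $f$, at least one hexagon decomposition is bounded and at most one is short.
\end{lemma}

\begin{proof}
The cut locus of $\partial Q$ is a spine for $Q$, and the arcs dual to its edges cut $Q$ into discs, one for each vertex \cite{BE}. Add diagonals of these discs to get a hexagon decomposition. Each of its arcs is homotopic to the union of two shortest paths from a vertex of the spine to $\partial Q$. These paths have length at most $\diam X$.

In the double of $Q$, orthogeodesics of length at most $1/2$ become simple closed geodesics of length at most $1$. By the collar lemma these are pairwise disjoint or equal. So two short hexagon decompositions coincide, by maximality.
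\end{proof}

\paragraph*{\bf Detecting short arcs} A lift of an essential simple arc $a$ joins two boundary lines of a component of the preimage of $Q$. Let $\alpha,\alpha'\in\pi_1(\Sigma)$ generate the stabilizers of these lines and translate along the boundary orientation. For a current $\nu$, define
\[ G_a(\nu)=i(\nu,\alpha)+i(\nu,\alpha')-\tfrac12\,i(\nu,\alpha^2\alpha'^2). \]

\begin{lemma}\label{arcs}
There is $C>0$ such that the following hold.
\begin{enumerate}
\item If $\ell_f(a)\le2\diam X$, then $G_a(\nu_f)\geq-C$.
\item If $G_a(\nu_f)\geq C$ and $\ell_f(\gamma_i)\geq C$ for all $i$, then $\ell_f(a)\le1/2$.
\item Each $G_a$ is piecewise linear on $\ML(\Sigma)$. For generic $\lambda$, no $G_a(\lambda)$ is zero, and the arcs with $G_a(\lambda)>0$ form a hexagon decomposition.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l,l',l''$ be the lengths of $\alpha,\alpha',\alpha^2\alpha'^2$ for $\ell_f$. The axes of $\alpha$ and $\alpha'$ are at distance $\ell_f(a)$ and have opposite directions. A trace computation gives
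\[ \cosh(l''/2)=\big|\sinh l\,\sinh l'\,\cosh\ell_f(a)-\cosh l\,\cosh l'\big| . \]
If $\ell_f(a)\le2\diam X$, the right side is $O(e^{l+l'})$. This proves (1). When $l,l'\geq1$, the same identity gives
\[ \cosh\ell_f(a)-1\le\frac{\cosh(l''/2)+\cosh(l-l')}{\sinh l\,\sinh l'}\lesssim e^{-G_a(\nu_f)}+e^{-2\min\{l,l'\}} , \]
which proves (2).

A regular neighborhood in $Q$ of $a$ and the boundary components it meets is a pair of pants, and this contains the curve $\alpha^2\alpha'^2$. A lamination crosses a pair of pants in a weighted arc system that depends piecewise linearly on its three boundary intersection numbers. On each piece, intersection with a fixed curve in the pair of pants is linear in the weights. So $G_a$ is piecewise linear.

Now let $\lambda$ be generic. It meets $Q$ in finitely many families of parallel arcs, each of positive measure. These families form a hexagon decomposition, because the complementary regions of $\lambda$ are triangles. The axes of $\alpha$ and $\alpha'$ in $T_\lambda$ are the images of the two boundary lines. We use the formulas of \cite[\S1]{CM} for the translation length of a product.

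Suppose that $a$ is the class of a family of measure $\Delta$. Then the axes overlap, with opposite directions, in a segment of length $\Delta\le\min\{i(\lambda,\alpha),i(\lambda,\alpha')\}$. Hence
\[ i(\lambda,\alpha^2\alpha'^2)=2i(\lambda,\alpha)+2i(\lambda,\alpha')-2\Delta , \]
and $G_a(\lambda)=\Delta>0$. Otherwise no leaf meets both lines. No complementary triangle meets both either, since each line would cross two of its three sides. So the axes are at some distance $\Delta'>0$, and $G_a(\lambda)=-\Delta'$.
\end{proof}

\subsection{Twists}
Extend $\gamma_1,\dots,\gamma_k$ to a pants decomposition $\Pi$ of $\Sigma$. For each curve of $\Pi$, choose a dual simple closed curve that crosses it minimally (once or twice) and misses the other curves of $\Pi$. Let $\tau_i$ be the dual of $\gamma_i$. For $\xi\in(0,1/2)$, define
\[ G_i^\pm(\nu)=i(\nu,T_i^{\pm1}\tau_i)-i(\nu,\tau_i)\mp\xi\, i(\nu,\gamma_i). \]
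These functions are piecewise linear on $\ML(\Sigma)$, and $i(\cdot,\gamma_i)>0$ almost everywhere. So for all but finitely many $\xi$, each $G_i^\pm$ is non-zero almost everywhere. Fix such a $\xi$. We call $f$ \emph{untwisted} if $G_i^+(\nu_f)\geq0$ and $G_i^-(\nu_f)>0$ for all $i$.

\begin{lemma}\label{twist}
Each coset $f\Lambda$ contains exactly one untwisted element. For almost every $\lambda$, there is exactly one $h\in\Lambda$ with $G_i^\pm(h\lambda)>0$ for all $i$ and both signs.
\end{lemma}

\begin{proof}
The functions $G_i^\pm$ are invariant under $T_j$ for $j\neq i$, so we can treat each $i$ separately. Consider the sequence
\[ n\mapsto\ell_f(T_i^n\tau_i)-\xi n\,\ell_f(\gamma_i). \]
It is convex by Kerckhoff's theorem \cite{K2}. It tends to $+\infty$ in both directions, since $\ell_f(T_i^n\tau_i)\sim i(\tau_i,\gamma_i)|n|\ell_f(\gamma_i)$. The two conditions on $fT_i^n$ say exactly that $n$ is its least minimizer.

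Every $i(\lambda,\cdot)$ is a limit of rescaled hyperbolic length functions, so the analogous sequence for $\lambda$ is convex. It has the same growth when $i(\lambda,\gamma_i)>0$. For almost every $\lambda$ no two consecutive terms are equal, so the minimizer is unique.
\end{proof}

\paragraph*{\bf The domain} For $A\in\mathcal A$, let $\mathcal G_A$ be the finite set of functions $G_a$ for $a\in A$, together with $G_i^\pm$ and $i(\cdot,\gamma_i)$ for $1\le i\le k$. Each is a linear combination of intersection numbers with closed curves. Each is piecewise linear and almost everywhere non-zero on $\ML(\Sigma)$. Put
\begin{equation}\label{chi}
\Omega_A=\{\lambda: G(\lambda)>0\text{ for all }G\in\mathcal G_A\},\qquad \chi=\sum_{A\in\mathcal A}n_A^{-1}\mathbf 1_{\Omega_A}.
\end{equation}

Then $\sum_{h\in H_0}\chi(h\lambda)=1$ almost everywhere. Indeed, by Lemma \ref{arcs}(3) a generic $\lambda$ determines one hexagon decomposition, which lies in the orbit of one $A\in\mathcal A$. The elements of $H_0$ that carry it to $A$ form $n_A$ cosets of $\Lambda$. By Lemma \ref{twist}, each of these cosets contains exactly one $h$ with $h\lambda\in\Omega_A$.

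\subsection{A compactness estimate}
Write $\ell_f(\beta)$ for the total length of the curves of $\beta$.

\begin{lemma}\label{apriori}
If $f$ is untwisted and $A\in\mathcal A$ is bounded for $f$, then $e^{r_f}\lesssim\ell_f(\beta)$.
\end{lemma}

\begin{proof}
Put $B=\ell_f(\beta)$, which is at least the systole of $X$. Let $\eta$ be the filling family that consists of $\Pi$ and its duals. We first show that $\ell_f(\eta)\lesssim B$.

A closed curve $c$ in $R$ is homotopic to a closed path in the union of the geodesics of $\beta$. Hence $i(\nu,c)\le C_c\,i(\nu,\beta)$ for all closed curves $\nu$, and by continuity for all currents. So $\ell_f(c)\lesssim B$. In particular $\ell_f(\gamma_i)\lesssim B$.

A closed curve $c$ in $Q$ is homotopic to a concatenation of sides of the right-angled hexagons determined by $A$, and the number of sides does not depend on $f$. Each side has length $O(B)$, so again $\ell_f(c)\lesssim B$. This covers all curves of $\eta$ except the $\tau_i$.

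Fix $i$, and put $j=i(\tau_i,\gamma_i)\in\{1,2\}$. The trigonometric formulas for the one-holed torus and the four-holed sphere \cite[\S3.3]{Bus} have the form
\[ \cosh\tfrac12\ell_f(T_i^n\tau_i)=p+q\cosh\tfrac j2\big(t+n\ell_f(\gamma_i)\big). \]
Here $t$ is a twist parameter, and $p\geq0$ and $q\geq1$ depend only on the lengths of the curves of $\Pi$. These lengths lie between the systole and $O(B)$, which gives $p,q\le e^{O(B)}$. Therefore
\[ \ell_f(T_i^n\tau_i)=j\,|t+n\ell_f(\gamma_i)|+O(B). \]
Choose $n$ with $|t+n\ell_f(\gamma_i)|\le\ell_f(\gamma_i)$. Since $f$ is untwisted,
\[ |t|-O(B)\le\ell_f(\tau_i)\le\ell_f(T_i^n\tau_i)-\xi n\,\ell_f(\gamma_i)\le\xi|t|+O(B). \]
As $\xi<1/2$, we get $|t|\lesssim B$, and hence $\ell_f(\tau_i)\lesssim B$.

Finally, $\eta$ fills and the space of projective currents is compact \cite{Bon}. So $i(\nu,c)\lesssim i(\nu,\eta)\,\ell_X(c)$ uniformly over all currents $\nu$ and $c$. Kerckhoff's formula \cite{K1}, with the supremum taken over simple closed curves, now gives
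\[ e^{r_f}=\sup_c\frac{\|fc\|}{\|c\|}\asymp\sup_c\frac{\ell_f(c)}{\ell_X(c)}\lesssim\ell_f(\eta)\lesssim B.\qedhere \]
\end{proof}

\section{The main counting result}\label{count}

Keep the notation of Section \ref{domain}. Given a gauge $\Phi$ on $\R_{\geq0}^\beta$, write
\[ \Phi_f=\Phi\big((\ell_\Sigma(fc))_{c\in\beta}\big),\qquad \Phi(\lambda)=\Phi\big((i(\lambda,c))_{c\in\beta}\big). \]

\begin{Theorem}\label{general}
Put $\kappa=\kappa_0/(4D+1)$. For every group $H$ with $H_0\subset H\subset H_\beta$ and every gauge $\Phi$, the number $\vol_H\{\lambda:\Phi(\lambda)\le1\}$ is positive and finite, and
\[ \#\{fH:\Phi_f\le L\}=\frac{m_\Sigma}{\mathbf m}\vol_H\{\lambda:\Phi(\lambda)\le1\}\,L^D+O(L^{D-\kappa}). \]
\end{Theorem}

\begin{proof}
Passing from $H$ to $H_0$ multiplies both the count and the covolume by $[H:H_0]$. So we may assume that $H=H_0$, and also that $L$ is large. Let $N(L)$ be the count.

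\paragraph*{\bf From cosets to mapping classes} For $A\in\mathcal A$, let $N_A^-(L)$ be the number of untwisted $f$ with $\Phi_f\le L$ for which $A$ is short. Define $N_A^+(L)$ in the same way with ``bounded'' in place of ``short''.

Fix a coset $fH_0$ with $\Phi_f\le L$. The decomposition $A$ is short for $fh$ exactly when $hA$ is short for $f$. For each $A'\in H_0A$, the elements $h$ with $hA=A'$ form $n_A$ cosets of $\Lambda$. By Lemma \ref{twist}, each of these cosets contains exactly one $h$ for which $fh$ is untwisted. So the contribution of $fH_0$ to $\sum_A n_A^{-1}N_A^-(L)$ is the number of hexagon decompositions that are short for $f$. The same holds for $N_A^+$ and bounded decompositions. By Lemma \ref{exist},
\begin{equation}\label{sandwich}
\sum_{A\in\mathcal A}n_A^{-1}N_A^-(L)\le N(L)\le\sum_{A\in\mathcal A}n_A^{-1}N_A^+(L).
\end{equation}

\paragraph*{\bf Counting in a perturbed domain} Fix $A$. Since $\Phi_f\asymp\ell_f(\beta)$, Lemma \ref{apriori} gives $M_0\geq 1$ such that every $f$ counted by $N_A^+(L)$ satisfies $\|\lambda_f\|\le M_0L$. Fix any $M\geq M_0$. For $|s|\le1/2$, put
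\[ U_s=\{\lambda:\ \|\lambda\|\le M+s,\ \ \Phi(\lambda)\le1+s,\ \ G(\lambda)>-s\text{ for all }G\in\mathcal G_A\}. \]
The functions $\|\cdot\|$ and $\Phi$ are homogeneous. Each $G$ is piecewise linear and vanishes identically on no piece. Therefore
\[ \mu_{Th}(U_s)=\mu_{Th}(U_0)+O(|s|). \]
All these functions are $\frac12$-H\"older on bounded sets. Hence, for small $s$ and $\epsilon$,
\[ U_{s-C\sqrt\epsilon}\subset U_s^{-\epsilon},\qquad U_s^{+\epsilon}\subset U_{s+C\sqrt\epsilon}. \]
Apply Proposition \ref{equidist} with $\epsilon=L^{-2\kappa}$, so that $\epsilon^{-2D}L^{-\kappa_0}=L^{-\kappa}$. For $s=\pm L^{-\kappa}$ we get
\begin{equation}\label{Us}
\#\{f:\lambda_f\in L\cdot U_s\}=\frac{m_\Sigma}{\mathbf b}\mu_{Th}(U_0)L^D+O(L^{D-\kappa}).
\end{equation}

\paragraph*{\bf Comparing the counts} Apply \eqref{track} to the curves of $\beta$ and to the finitely many curves that occur in $\mathcal G_A$. Among the mapping classes with $\|\lambda_f\|\le(M+1)L$, all but $O(L^{D-\kappa_0})$ satisfy
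\begin{equation}\label{approx}
\Phi_f/L=\Phi(\lambda_f/L)+O(L^{-\kappa_0/2}),\qquad G(\nu_f)/L=\vartheta_f\,G(\lambda_f/L)+O(L^{-\kappa_0})
\end{equation}
for all $G\in\mathcal G_A$. Both errors are $o(L^{-\kappa})$. Let $f$ satisfy \eqref{approx}, and put $s=L^{-\kappa}$.

Suppose that $f$ is counted by $N_A^+(L)$. Then $G(\nu_f)\geq-C$ for all $G\in\mathcal G_A$, by Lemma \ref{arcs}(1) and because $f$ is untwisted. Hence $\lambda_f\in L\cdot U_s$.

Conversely, suppose that $\lambda_f\in L\cdot U_{-s}$. Then $\Phi_f\le L$, and $G(\nu_f)\gtrsim L^{1-\kappa}$ for all $G\in\mathcal G_A$. So $f$ is untwisted, and $A$ is short for $f$ by Lemma \ref{arcs}(2). Hence $f$ is counted by $N_A^-(L)$.

Since $N_A^-\le N_A^+$, it follows from \eqref{Us} that
\[ N_A^\pm(L)=\frac{m_\Sigma}{\mathbf b}\mu_{Th}(U_0)L^D+O(L^{D-\kappa}). \]
The left side does not involve $M$, so $\mu_{Th}(U_0)$ is the same for all $M\geq M_0$. It therefore equals $\mu_{Th}(\Omega_A\cap\{\Phi\le1\})$, which is thus finite. By \eqref{sandwich} and \eqref{chi},
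\[ N(L)=\frac{m_\Sigma}{\mathbf b}\vol_{H_0}\{\lambda:\Phi(\lambda)\le1\}\,L^D+O(L^{D-\kappa}). \]
The covolume is positive because the invariant set $\{\Phi\le1\}$ has positive measure.

\paragraph*{\bf Identifying the constant} Apply this formula to a hyperbolic metric, a single filling curve $\beta$, and $\Phi(y)=y$. Comparison with \eqref{RS} shows that $\mathbf b=\mathbf m$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{harmonic}]
We first enlarge $\mathcal C$. For each component of $\Gamma$ whose fundamental group has non-trivial image, consider the corresponding cover of $X$. Its convex core is a compact surface or a closed geodesic. Add to $\mathcal C$ finitely many closed paths whose geodesic representatives fill this core. By Proposition \ref{gauge}, this changes neither $n$ nor $n^h$.

Let $\beta$ be the family of curves $\phi(c)$, $c\in\mathcal C$, that are essential. The remaining coordinates of $y$ vanish along the whole orbit, and we drop them. By construction, the image of the fundamental group of each component is carried by the union of the geodesics of $\beta$. So $\phi$ is homotopic to a map into $R$. The stabilizer $H$ of $[\phi]$ therefore satisfies $H_0\subset H\subset H_\beta$, and the orbit of $[\phi]$ is identified with $\MCG(\Sigma)/H$.

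Take $\Phi=W$ for Theorem \ref{main} and $\Phi=W^h$ for Theorem \ref{harmonic}. By Proposition \ref{gauge}, $\Phi$ is a gauge, and the relevant length of $[f\circ\phi]$ is $\Phi_f+O(1+\Phi_f^{1/2})$. So for large $L$ the desired count lies between
\[ \#\{fH:\Phi_f\le L-C\sqrt L\}\qquad\text{and}\qquad\#\{fH:\Phi_f\le L+C\sqrt L\}. \]
Since $\kappa<1/2$, Theorem \ref{general} gives the stated estimate for both. The covolume that appears is $n^h$ by definition when $\Phi=W^h$. It is $n$ when $\Phi=W$, by the last statement of Proposition \ref{gauge}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} T. Aougab and J. S. Athreya, \emph{Currents with corners and counting weighted triangulations}, arXiv:2310.11556.

\bibitem{AH1} F. Arana-Herrera, \emph{Effective mapping class group dynamics, I: Counting lattice points in Teichm\"uller space}, Duke Math. J. \textbf{172} (2023), 1437--1529.

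\bibitem{AH2} F. Arana-Herrera, \emph{Effective mapping class group dynamics II: Geometric intersection numbers}, arXiv:2104.01694.

\bibitem{AH3} F. Arana-Herrera, \emph{Effective mapping class group dynamics III: Counting filling closed curves on surfaces}, arXiv:2106.11386.

\bibitem{Bon} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem{BE} B. H. Bowditch and D. B. A. Epstein, \emph{Natural triangulations associated to a surface}, Topology \textbf{27} (1988), 91--117.

\bibitem{BF} E. Breuillard and K. Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, arXiv:1804.00748.

\bibitem{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{CFF} C. Croke, A. Fathi and J. Feldman, \emph{The marked length-spectrum of a surface of nonpositive curvature}, Topology \textbf{31} (1992), 847--855.

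\bibitem{CM} M. Culler and J. W. Morgan, \emph{Group actions on $\R$-trees}, Proc. London Math. Soc. \textbf{55} (1987), 571--604.

\bibitem{ES} V. Erlandsson and J. Souto, \emph{Mirzakhani's curve counting: from simple to all}, arXiv:1904.05091.

\bibitem{ES2} V. Erlandsson and J. Souto, \emph{Counting geodesics of given commutator length}, arXiv:2304.10274.

\bibitem{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, \emph{Effective counting of simple closed geodesics on hyperbolic surfaces}, J. Eur. Math. Soc. \textbf{24} (2022), 3059--3108.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FrM} S. Francaviglia and A. Martino, \emph{Metric properties of outer space}, Publ. Mat. \textbf{55} (2011), 433--473.

\bibitem{GGT} S. J. Gortler, C. Gotsman and D. Thurston, \emph{Discrete one-forms on meshes and applications to 3D mesh parameterization}, Comput. Aided Geom. Design \textbf{23} (2006), 83--112.

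\bibitem{KT} T. Kajigaya and R. Tanaka, \emph{Uniformizing surfaces via discrete harmonic maps}, Ann. H. Lebesgue \textbf{4} (2021), 1767--1807.

\bibitem{K1} S. P. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology \textbf{19} (1980), 23--41.

\bibitem{K2} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983), 235--265.

\bibitem{LMN} B. Lowe, F. C. Marques and A. Neves, \emph{Counting minimal Lagrangians via Mirzakhani functions}, arXiv:2605.04614.

\bibitem{MT} D. Mart\'inez-Granado and D. P. Thurston, \emph{Lengths as intersections on surfaces}, arXiv:2605.04031.

\bibitem{M1} M. Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. \textbf{168} (2008), 97--125.

\bibitem{M2} M. Mirzakhani, \emph{Counting mapping class group orbits on hyperbolic surfaces}, arXiv:1601.03342.

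\bibitem{Otal} J.-P. Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. \textbf{131} (1990), 151--162.

\bibitem{PH} R. C. Penner and J. L. Harer, \emph{Combinatorics of train tracks}, Annals of Mathematics Studies 125, Princeton University Press, 1992.

\bibitem{RS} K. Rafi and J. Souto, \emph{Geodesic currents and counting problems}, Geom. Funct. Anal. \textbf{29} (2019), 871--889.

\bibitem{Th} D. P. Thurston, \emph{Elastic graphs}, arXiv:1607.00340.

\end{thebibliography}
\end{document}
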